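\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{soul}
\usepackage[left=25mm,top=25mm,bottom=25mm,right=25mm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\td}{\text{\st{d}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1}\ }

\begin{document}
\title{Degree-truncated Alon--Tarsi number and arc-weighted degeneracy of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is degree-truncated $k$-choosable if it can be coloured from any lists in which each vertex $v$ has $\min\{k,d_G(v)\}$ colours. Other colouring parameters have analogous degree-truncated versions. Zhou, Zhu and Zhu proved that 3-connected non-complete planar graphs have degree-truncated arc-weighted strict degeneracy at most $15$, which gives the same bound for the Alon--Tarsi number, the paint number and the DP-paint number. The maximum degree-truncated choice number of these graphs was known to be $10$ or $11$, and was conjectured to be $10$. We prove that every 3-connected non-complete planar graph is degree-truncated $10$-Alon--Tarsi. This confirms the conjecture, and shows that $10$ is also the exact value for the paint number and the Alon--Tarsi number. The same induction lowers the bound from $15$ to $13$ for the arc-weighted strict degeneracy and the DP-paint number, and to $12$ for the DP-chromatic number.
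\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. For a set $X$ of vertices of a graph $G$, let $1_X$ be its characteristic function, and let $N(X)$ be the set of vertices outside $X$ that have a neighbour in $X$. We call $X$ \emph{connected} if it is non-empty and $G[X]$ is connected, and we often identify $X$ with $G[X]$. For $\ell:V(G)\to\mathbb{N}$, the mapping $\ell_{-X}$ on $V(G)-X$ is given by $\ell_{-X}(v)=\ell(v)-|N(v)\cap X|$. Each vertex is also used as a variable, and $P_G=\prod_{uv\in E(G)}(u-v)$ is the graph polynomial, whose sign plays no role.

\begin{definition}
Let $\ell:V(G)\to\mathbb{N}$.
\begin{enumerate}
\item $G$ is \emph{$\ell$-Alon--Tarsi} ($\ell$-AT) if $P_G$ does not lie in the ideal $(v^{\ell(v)}:v\in V(G))$ of $\QQ[V(G)]$.
\item $G$ is \emph{$\ell$-DP-colourable} if, given lists $L(v)$ of size $\ell(v)$ and a matching between $L(u)$ and $L(v)$ for each edge $uv$, one can pick a colour from each list so that no two picked colours are matched. It is \emph{$\ell$-choosable} if this holds whenever the matchings join equal colours.
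\item $G$ is \emph{arc-weighted $(\ell-1)$-degenerate} \cite{ZZZ} if it has an orientation with positive integer weights on the arcs such that the arcs leaving each vertex $v$ have total weight less than $\ell(v)$, and each non-empty set $A$ of arcs contains an arc $(x,y)$ that is heavier than all the arcs of $A$ leaving $y$ together.
\end{enumerate}
\end{definition}

The online versions of choosability and DP-colourability are called paintability and DP-paintability. We only need two facts about them. An $\ell$-AT graph is $\ell$-paintable, and hence $\ell$-choosable \cite{AT,Schauz}. An arc-weighted $(\ell-1)$-degenerate graph is $\ell$-AT and $\ell$-DP-paintable, and hence $\ell$-DP-colourable \cite{ZZZ}.

\begin{definition}
Let $\phi_k(v)=\min\{k,d_G(v)\}$. For a family $\mathcal G$ of graphs, $\ch^{\td}(\mathcal G)$ is the least $k$ such that all graphs in $\mathcal G$ are $\phi_k$-choosable. Replacing ``$\phi_k$-choosable'' by $\phi_k$-paintable, $\phi_k$-AT, $\phi_k$-DP-colourable, $\phi_k$-DP-paintable and arc-weighted $(\phi_k-1)$-degenerate defines $\chi_P^{\td}$, $\AT^{\td}$, $\chi_{\rm DP}^{\td}$, $\chi_{\rm DPP}^{\td}$ and $\sd_w^{\td}$, respectively.
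\end{definition}

Write $\PP$ for the class of 3-connected planar graphs that are not complete. The study of $\ch^{\td}(\PP)$ began with a question of Richter (see \cite{Hutchinson}), who asked if it is at most $6$. Zhou, Zhu and Zhu \cite{ZZZ25} showed that it lies between $8$ and $16$, and Jiang, Xu, Xu and Zhu \cite{JXXZ} that it lies between $9$ and $12$. In \cite{XZZZ} it was shown to be $10$ or $11$, and the value $10$ was conjectured (see also \cite{ZZZ,Zhou}). For the other five parameters, the best upper bound we know of comes from the theorem of Zhou, Zhu and Zhu \cite{ZZZ} that $\sd_w^{\td}(\PP)\le 15$. We prove the conjecture in a stronger form, and improve the remaining bounds.

\begin{theorem}\label{thm-AT}
$\ch^{\td}(\PP)=\chi_P^{\td}(\PP)=\AT^{\td}(\PP)=10$.
\end{theorem}

\begin{theorem}\label{thm-sd}
$\chi_{\rm DPP}^{\td}(\PP)\le\sd_w^{\td}(\PP)\le 13$ and $\chi_{\rm DP}^{\td}(\PP)\le 12$.
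\end{theorem}

As in \cite{ZZZ25,JXXZ,ZZZ}, we view each component of small-degree vertices as lying in a face of the graph induced by the large-degree vertices, and let vertices of this face give up colours to protect it. Those papers decide in advance, by a bipolar orientation, which vertices protect which face. We instead treat the faces inside an induction modelled on Thomassen's proof \cite{Thomassen} that planar graphs are 5-choosable. For Theorem~\ref{thm-AT}, each component is replaced by a polynomial ideal, and these ideals are shown to be of only three types. The classification rests on a version, over commutative rings, of the description of uncolourable degree lists by Borodin \cite{Borodin} and by Erd\H{o}s, Rubin and Taylor \cite{ERT}; the Alon--Tarsi version of their theorem is in \cite{HKS}. The way the ideals are then multiplied was suggested by the work of Zhu \cite{Zhu} and of Grytczuk and Zhu \cite{GZ}, which shows that the polynomial method rarely needs both of the colours reserved in Thomassen's proof.

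In Section 2, we collect operations that are valid for all the parameters considered. In Section 3, we reduce both upper bounds to a single inductive step. This step is carried out in Section 4 for Theorem~\ref{thm-AT}, and in Section 5 for Theorem~\ref{thm-sd}. Section 6 contains open questions.

\section{Adding a connected set of vertices}

In Sections 2 and 3, the word \emph{$\ell$-good} and the integer $k$ have one of three fixed meanings:
\begin{center}
$\ell$-AT, $k=10$; \quad $\ell$-DP-colourable, $k=12$; \quad arc-weighted $(\ell-1)$-degenerate, $k=13$.
\end{center}
In each case an edgeless graph is $1$-good, and being $\ell$-good is preserved by increasing $\ell$ and by taking subgraphs.

\begin{lem}\label{lem-basic}
\begin{enumerate}
\item[(a)] If $G[X]$ is $\ell$-good and $G-X$ is $\ell_{-X}$-good, then $G$ is $\ell$-good.
\item[(b)] If $G-xy$ is $\ell$-good, then $G$ is $(\ell+\ell(y)1_x)$-good.
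\item[(c)] If $Q$ is connected, $G-Q$ is $\ell$-good, $\ell\ge d_G$ on $Q$, and $\ell(a)>d_G(a)$ for some $a\in Q$, then $G$ is $\ell$-good.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For AT, multiply suitable monomials of $P_{G[X]}$ and $P_{G-X}$ by $\prod_{v\notin X}v^{|N(v)\cap X|}$. Up to sign, the coefficient of the result in $P_G$ is the product of the two coefficients. For DP-colouring, colour $X$ first. For orientations, direct the edges between the two parts into $X$, with weight $1$.

(b) For AT, note that $P_G$ divides $(x^{\ell(y)}-y^{\ell(y)})P_{G-xy}$. For DP-colouring, delete from $L(x)$ the colours matched to $L(y)$. For orientations, add the arc $(x,y)$ with weight $\ell(y)$.

(c) Order $Q$ so that each vertex other than $a$ has a later neighbour, and add the vertices one at a time by (a).
\end{proof}

A \emph{GDP-tree} is a connected graph whose blocks are complete graphs or cycles. We use the following result of Zhou, Zhu and Zhu.

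\begin{lem}[\cite{ZZZ}]\label{lem-GDP}
A connected graph $G$ other than a GDP-tree is arc-weighted $(d_G-1)$-degenerate. Hence it is $d_G$-good.
\end{lem}

\begin{definition}
Assume $Q$ is a connected set in a graph $F$, and $F-Q$ is $\ell$-good. We say $Q$ \emph{can be added at cost $c$} if $F$ is $\ell'$-good, where $\ell'=d_F$ on $Q$ and $\ell'=\ell+c$ elsewhere.
\end{definition}

A \emph{leaf block} of a graph is a block containing at most one cut vertex. Isolated vertices and bridges count as blocks.

\begin{lem}\label{lem-add}
Assume $Q$ is a connected set in $F$, $F-Q$ is $\ell$-good, and $a\in Q$.
\begin{enumerate}
\item[(a)] If $Q$ is not a GDP-tree, then it can be added at cost $0$.
\item[(b)] If $N(a)\subseteq Q$, and $Q-a$ is connected and can be added at cost $c$ in $F-a$, then $Q$ can be added at cost $c$.
\item[(c)] If $\emptyset\ne Y\subseteq N(a)-Q$, then $Q$ can be added at cost $(d_F(a)-|Y|+1)1_Y$.
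\item[(d)] If $a$ has two neighbours $x,y\notin Q$, the edge $ab$ lies on a cycle of $Q$, and $d_F(b)\le3$, then $Q$ can be added at cost $(d_F(a)-3)1_{\{x,y\}}$.
\item[(e)] If $F$ is planar and $N(Q)$ is a non-empty subset of one component of $F-Q$, then $Q$ can be added at cost $3\cdot1_{N(Q)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from Lemmas \ref{lem-basic}(a) and \ref{lem-GDP}, and (b) from Lemma \ref{lem-basic}(a) with $X=\{a\}$.

For (c), delete the edges between $a$ and $Y$, and apply Lemma \ref{lem-basic}(c) with the value $d_F(a)-|Y|+1$ at $a$. Restore the edges by Lemma \ref{lem-basic}(b), raising the values on $Y$.

For (d), delete $ax$, $ay$ and $ab$, and apply Lemma \ref{lem-basic}(c) with the value $d_F(a)-3$ at $a$; the inequality is strict at $b$. Restore $ax$ and $ay$, raising the values at $x$ and $y$. Then restore $ab$, raising the value at $a$ by $d_F(b)\le 3$.

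For (e), by (b) and induction we may assume that each non-cut vertex of $Q$ has a neighbour outside $Q$. Let $B$ be a leaf block of $Q$. Each component of $Q-B$ contains a non-cut vertex of $Q$, so one component of $F-B$ is adjacent to all vertices of $B$. Thus $B$ is outerplanar, and it contains a non-cut vertex $a'$ of $Q$ with $d_Q(a')\le2$. Apply (c) to $a'$ and $Y=N(a')-Q$.
\end{proof}

\section{Plane graphs with filled faces}

For a face $\theta$ of a plane graph, $V(\theta)$ is the set of vertices on its boundary.

\begin{definition}
A \emph{filled graph} is a plane graph $H$, given as an induced subgraph of a plane graph $H^*$, such that for each face $\theta$ of $H$ the set $Q$ of vertices of $H^*$ inside $\theta$ is empty or satisfies the following:
\begin{enumerate}
\item $Q$ is connected and $N(Q)=V(\theta)\neq\emptyset$;
\item if $\theta$ is bounded by a cycle, then $|N(W)|\ge3$ for every non-empty $W\subseteq Q$.
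\end{enumerate}
A non-empty $Q$ is called the \emph{filling} of $\theta$.
\end{definition}

The statement that we prove by induction is the following.

\begin{theorem}\label{thm-rooted}
Let $K$ be a 2-connected filled graph, and let $e=v_1v_2$ be an edge of $K$ whose two faces $\theta^+,\theta^-$ have no filling. Let $\beta=\beta_K$ be equal to $d_{K^*}$ on the fillings, and to
\[
k-(k-6)1_{V(\theta^+)}-3\cdot 1_{V(\theta^-)}
\]
on $V(K)$. Then $K^*-\{v_1,v_2\}$ is $\beta_{-\{v_1,v_2\}}$-good.
\end{theorem}

\begin{lem}\label{lem-reduce}
Theorem \ref{thm-rooted} implies that every $G\in\PP$ is $\phi_k$-good.
\end{lem}
\begin{proof}
Let $V_2=\{v:d_G(v)\ge k\}$ and $V_1=V(G)-V_2$. By Lemma \ref{lem-GDP}, we may assume $V_2\ne\emptyset$. Following \cite{JXXZ,ZZZ}, embed $G$ and add edges until any two vertices of $V_2$ on a common face are adjacent. This does not change $\phi_k$. Facial cycles of a 3-connected plane graph are induced. So a facial cycle that meets $V_1$ has at most two vertices in $V_2$, and its other vertices form a path.

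Let $\theta$ be a face of $G[V_2]$ containing a non-empty set $Q$ of vertices. The faces of $G$ inside $\theta$ are linked to each other across edges with an end in $Q$. Hence each of them meets $Q$, the set $Q$ is connected, and $N(Q)=V(\theta)$. As $G$ is 3-connected, $H=G[V_2]$ is a filled graph with $H^*=G$.

It suffices to prove, for every filled graph $H$, that $H^*$ is good for the mapping equal to $k$ on $V(H)$ and to $d_{H^*}$ elsewhere. We use induction on $|V(H)|$, the case of no vertices being trivial. Choose a leaf block $B$ of $H$ whose bounded faces contain as few vertices as possible. They contain none, since otherwise one of them would contain another leaf block (apart from a shared cut vertex), and that block would be a better choice. Let $X$ consist of the vertices of $B$ that are not cut vertices of $H$, and let $\theta^+$ be the unbounded face of $B$. Exactly one face $\theta\subseteq\theta^+$ of $H$ is incident with $X$.

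Apply the induction hypothesis to $H-X$, keeping the fillings of the faces not incident with $X$. We attach the remaining vertices by Lemma \ref{lem-basic}(a). If $|X|=1$, its vertex needs at most $1$ for an edge to $H-X$, and $3$ for the filling of $\theta$ by Lemma \ref{lem-add}(e). Otherwise $B$ is 2-connected. Choose an edge $v_1v_2$ on $\theta^+$, where $v_1$ is the cut vertex if there is one, and let $\theta^-$ be the other face of $B$ at this edge. Attach $\{v_1,v_2\}\cap X$ first. For the rest, apply Theorem \ref{thm-rooted} to $B$ without the fillings of $\theta$ and $\theta^-$, and add these two fillings by Lemma \ref{lem-add}(e). This is possible since their remaining neighbours form the paths $V(\theta^\pm)-\{v_1,v_2\}$, and $k-6\ge3$.
\end{proof}

From now on, $K$ is a counterexample to Theorem \ref{thm-rooted} with $|V(K)|$ minimum.

\begin{lem}\label{lem-3conn}
$K$ is 3-connected.
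\end{lem}
\begin{proof}
If $K$ is a triangle, then its third vertex has $\beta=3$, and the theorem holds. Assume $\{p,q\}$ is a vertex cut of $K$. Let $X_1,\ldots,X_r$ ($r\ge1$) be the components of $K-\{p,q\}$ that avoid $v_1$ and $v_2$. Put
\[
K_0=K-(X_1\cup\dots\cup X_r)+pq,\qquad K_i=K[X_i\cup\{p,q\}]+pq\quad(1\le i\le r),
\]
where $pq$, if it is not already present, is drawn along a deleted path. These graphs are smaller than $K$ and 2-connected, except that $K_0$ is the edge $e$ when $pq=e$.

Call a face of $K$ \emph{split} if it is incident with $p$, $q$ and some $X_i$. Any other face is a face of one of $K_0,\ldots,K_r$, where it keeps its filling. The remaining faces of these graphs get no filling. Each $X_i$ is incident with exactly two split faces, one inside each face of $K_i$ at $pq$. If $\theta^+$ or $\theta^-$ is incident with $X_i$, then it is one of these two.

We use the minimality of $K$ for $K_0$ (if $pq\ne e$) with the edge $e$ and the faces containing $\theta^+$ and $\theta^-$; here $\beta_{K_0}\le\beta_K$. For $i\ge1$ we use it for $K_i$ with the edge $pq$. If $\theta^+$ is incident with $X_i$, then the face of $K_i$ containing $\theta^+$ takes its role; otherwise the roles are assigned arbitrarily. If $x\in X_i$ lies on $j$ split faces other than $\theta^+$ and $\theta^-$, then
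\begin{equation}\label{eq-budget}
\beta_{K_i}(x)+3j\le\beta_K(x).
\end{equation}

Assign the filling of each split face to the largest $i$ such that the face is incident with $X_i$. Let $Y_i$ be the union of $V(K_i^*)-\{p,q\}$ and the fillings assigned to $i$. Starting from $K_0^*-\{v_1,v_2\}$, attach $Y_1,\ldots,Y_r$ in this order by Lemma \ref{lem-basic}(a). When $Y_i$ is attached, a vertex of $X_i$ has lost only for its edges to $p$ and $q$, and a vertex of a filling is left with its degree in $K^*[Y_i]$. As $X_i$ is connected, Lemma \ref{lem-add}(e) and \eqref{eq-budget} show that $K^*[Y_i]$ is good for these values. So $K$ is not a counterexample.
\end{proof}

We fix notation for the remaining step. Let $v\ne v_2$ be the other neighbour of $v_1$ on the boundary cycle of $\theta^+$. List the neighbours of $v$ in $K$ in cyclic order as $u_0=v_1,u_1,\ldots,u_{m+1}$, where $m\ge1$ and $vu_{m+1}$ is on $\theta^+$. For $0\le i\le m$, let $\theta_i$ be the face between $vu_i$ and $vu_{i+1}$, let $Q_i$ be its filling (if any), and let $Z_i=V(\theta_i)-\{v,u_i,u_{i+1}\}$. Two faces of a 3-connected plane graph meet in at most one vertex or one edge. So $v\notin V(\theta^-)$, and
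\[
T=\{u_1,\ldots,u_m\}\cup Z_0\cup\dots\cup Z_m
\]
is a disjoint union that avoids $V(\theta^+)$. Let $K'=K-v$, with $Q_0,\ldots,Q_m$ discarded. Theorem \ref{thm-rooted} holds for $K'$, with the same $e$ and $\theta^-$, and
\begin{equation}\label{eq-fan}
\beta_K(v)=6,\qquad \beta_K=\beta_{K'}+(k-6)1_T\ \text{ on } V(K'^*).
\end{equation}

We also need some structure of a single filling. Let $Q$ be a filling of a face bounded by a cycle $C$, and assume $Q$ is a GDP-tree. Let $S$ be a set of three consecutive vertices of $C$, and let $Z=V(C)-S$. For $A\subseteq Q$, put $S_A=N(A)\cap S$ and $Z_A=N(A)\cap Z$. An \emph{end} of $Q$ is either a set $\{a\}$ with $d_Q(a)\le1$, or the set of non-cut vertices of a leaf block that is a cycle or $K_4$. Ends are connected and pairwise disjoint. If $U\ne Q$ is an end, then $Q-U$ is connected and contains another end.

\begin{lem}\label{lem-ends}
Let $A,A'$ be disjoint connected subsets of $Q$.
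\begin{enumerate}
\item[(a)] $|S_A\cap S_{A'}|\le2$, and the inequality is strict if $Z_A$ and $Z_{A'}$ are non-empty.
\item[(b)] If $Q-A$ and $Q-A'$ are connected, then $S_A$ and $S_{A'}$ are not the same 2-set.
\item[(c)] The end of a leaf block $K_4$ has a vertex with no neighbour on $C$.
\item[(d)] Assume $Z_a=\emptyset$ for each vertex $a$ that lies in an end and has $|S_a|\le1$. Then $|S_U|\ge2$ for each end $U$, and these sets cover $S$. Moreover, if $a$ lies in an end $U$, $S_a=S$ and $Q\neq\{a\}$, then $S_W=S_{Q-a}$ is a 2-set, where $W$ is any other end, or $W=Q-a$ if $U=Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider only $C$ and the disc containing $Q$. If (a) fails, then adding a vertex outside the disc, adjacent to all of $C$, gives a plane graph with a $K_{3,3}$-minor.

For (b), assume $S_A=S_{A'}=\{x,y\}$. The third vertex $z$ of $S$ has a neighbour in a component $D$ of $Q-A-A'$, and $D$ is adjacent to both $A$ and $A'$. So there is a $K_{3,3}$-minor with $x,y,D$ on one side, and with $A$, $A'$ and the component of $C-\{x,y\}$ containing $z$ on the other.

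For (c), some vertex $a$ of the block $B$ is separated from $C$ by the triangle on the other three. It is not a cut vertex of $Q$, as otherwise $N(Q-B)=\{a\}$.

For (d), each end, and each set $W$ as described, has at most one neighbour in $Q$ and hence at least two on $C$. By the assumption, it has at least two in $S$. If no end has $S_U=S$, then there are at least two ends, and they cover $S$ by (b). Finally $|S_{Q-a}|\le2$ by (a).
\end{proof}

\section{Degree-truncated Alon--Tarsi number}

In this section $k=10$. For a filling $Q$ of a face bounded by a cycle $C$, let
\[
\widehat P_Q=P_Q\prod_{a\in Q}\ \prod_{x\in N(a)\cap V(C)}(a-x).
\]
Let $I_Q$ be the ideal of $\QQ[V(C)]$ generated by the coefficients in $\widehat P_Q$ of the monomials $\prod_{a\in Q}a^{t(a)}$ with $t(a)<d_{K^*}(a)$ for all $a\in Q$. We shall find elements of $I_Q$ by computing in the quotient ring. In the next lemma, monic polynomials play the part of lists.

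\begin{lem}\label{lem-rigid}
Let $R$ be a commutative ring and $Q$ a connected graph. For each vertex $a$, let $f_a,p_a\in R[t]$ be monic with $\deg f_a=\deg p_a+d_Q(a)$. Assume $P_Q\prod_ap_a(a)$ lies in the ideal $\mathfrak f=(f_a(a):a\in Q)$. Then $f_a=p_ag_a$ for monic polynomials $g_a$, and $g_a$ divides $g_b$ whenever $ab$ is an edge and $a$ is not a cut vertex.
\end{lem}
\begin{proof}
Call a monomial \emph{reduced} if each $a$ has exponent less than $\deg f_a$. The reduced monomials form a basis modulo $\mathfrak f$, and reduction replaces a monomial by a combination of its proper divisors. So no non-zero element of $\mathfrak f$ has a reduced leading monomial in a lexicographic order.

Fix $b$, and let $\rho$ be the remainder of $f_b$ on division by $p_b$. Then $\rho(b)P_Q\prod_{a\ne b}p_a(a)\in\mathfrak f$. Order the vertices so that $b$ is first and every other vertex has an earlier neighbour. If $\rho\ne0$, then in the leading monomial of this polynomial $b$ has exponent $\deg\rho+d_Q(b)$, and each $a\ne b$ has exponent at most $\deg p_a+d_Q(a)-1$. This monomial is reduced, a contradiction. So $p_b$ divides $f_b$, which is the first assertion.

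Let $r$ be the remainder of $P_Q$ modulo the polynomials $g_a(a)$. Then $r\prod_ap_a(a)$ lies in $\mathfrak f$ and has only reduced monomials, so $r=0$. If $a$ is not a cut vertex, we can therefore apply the first assertion to $Q-a$ over the ring $R[a]/(g_a(a))$. Here $g_b$ takes the place of $f_b$, and $p_b$ is replaced by $t-a$ if $b\in N(a)$ and by $1$ otherwise. For $b\in N(a)$ we obtain $g_b(a)=0$ in this ring, so $g_a$ divides $g_b$.
\end{proof}

For a set $Y$ of variables, put $E(Y)=\prod_{y\in Y}(1-ys)$, where $s$ is a new variable. Then $1/E(Y)=\sum_jh_j(Y)s^j$, where $h_j(Y)$ is the sum of all monomials of degree $j$ in $Y$. So over any quotient of $\QQ[V(C)]$,
\begin{equation}\label{eq-h}
\Phi\,E(Y)=1\ \text{ and }\ \deg_s\Phi\le r\quad\text{ imply }\quad h_j(Y)=0\ \text{ for all } j>r.
\end{equation}

\begin{lem}\label{lem-power}
Assume $\Phi\,E(Y)=1$, $Y\ne\emptyset$ and $\pi=\prod_{y\in Y}y^4$. If $\deg\Phi\le4$, then $\pi(\Phi-1)=0$. If $\deg\Phi\le3$, then $\pi=0$.
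\end{lem}
\begin{proof}
Write $\Phi=\sum_{j=0}^r\Phi_js^j$, so $\Phi_0=1$, and let $\zeta=\prod_{y\in Y}y$. The coefficient of $s^{|Y|+j}$ in $\Phi\,E(Y)$ shows that $\zeta\Phi_j\in(\Phi_{j+1},\ldots,\Phi_r)$. Hence $\zeta^{r-j+1}\Phi_j=0$ for $j=r,r-1,\ldots,0$.
\end{proof}

\begin{definition}
An ideal $J$ containing $v^2$ has \emph{type A, B or C for $(u,v,w)$} if, respectively,
\begin{enumerate}
\item[(A)] $J$ contains $u^3$ and $u^2v$;
\item[(B)] $J$ contains one of $u^3$ and $u^2(u+v)$, and one of $w$ and $w-v$;
\item[(C)] $J$ contains $w(v+w)$, and one of $u^2+uw+w^2$ and $u(u+v+w)$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem-types}
Let $Q$ be a filling of a face bounded by a cycle $C$. Let $S=\{u,v,w\}$ be any three consecutive vertices of $C$, named in any order, and let $Z=V(C)-S$ and $\pi=\prod_{z\in Z}z^4$. Then
\[
J=\{f\in\QQ[V(C)]:\pi f\in I_Q+(v^2)\}
\]
has type A, B or C for $(u,v,w)$.
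\end{lem}
\begin{proof}
We may assume $1\notin J$. Then $Q$ is a GDP-tree. Indeed, otherwise $Q$ is $d_Q$-AT by Lemma \ref{lem-GDP}, and one of the generators of $I_Q$ is a non-zero constant. Let $R_0=\QQ[V(C)]/I_Q$, and let $R=\QQ[V(C)]/J$, a quotient of $R_0$.

Apply Lemma \ref{lem-rigid} over $R_0$ with $f_a=t^{d_{K^*}(a)}$ and $p_a=\prod_{x\in S_a\cup Z_a}(t-x)$. All vertices $a$ of an end $U$ have the same $g_a$. Reversing the coefficients, we get a polynomial $\Phi_U\in R_0[s]$ with
\[
\Phi_U\,E(S_a)E(Z_a)=1\quad\text{and}\quad\deg\Phi_U\le d_Q(a)\qquad(a\in U).
\]
If $U$ comes from a $K_4$, then $\Phi_U=1$ by Lemma \ref{lem-ends}(c). So always $\deg\Phi_U\le2$, and $\deg\Phi_U\le1$ if $|U|=1$. If $|S_a|\le1$, then $Z_a=\emptyset$ by Lemma \ref{lem-power}, as $1\notin J$. Thus Lemma \ref{lem-ends}(d) applies.

We claim that in $R[s]$,
\begin{equation}\label{eq-end}
\Phi_U\,E(S_a)=1\qquad\text{for each end $U$ and each } a\in U.
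\end{equation}
This is clear if $Z_a=\emptyset$, and follows from Lemma \ref{lem-power} if $\deg\Phi_U+|S_a|\le4$. Otherwise $Z_a\ne\emptyset$, $S_a=S$, and there is a vertex $b\in U-a$. If $Z_b\ne\emptyset$, then $|S_b|\ge2$, contrary to Lemma \ref{lem-ends}(a). So $Z_b=\emptyset$, and $E(S-S_b)E(Z_a)=1$ in $R_0[s]$. Now Lemma \ref{lem-power} gives $1\in J$, a contradiction. This proves \eqref{eq-end}.

From now on we compute in $R$, where $v^2=0$. By \eqref{eq-end}, $E(S_a)$ is the same for all vertices $a$ of an end. Note that $J$ has type A if $u^2\in\{0,uv,-uv\}$. In particular,
\begin{equation}\label{eq-one}
\text{if $u\in Y\subseteq S$ and $E(Y)=1$, then $J$ has type A,}
\end{equation}
because \eqref{eq-h} gives $u^2=0$ if $|Y|\le2$, and $h_2(u,v)=u^2+uv=0$ if $Y=S$.

Call two vertices $x,y\in S$ \emph{linked} if $x^3=y^3=0$ and one of $x$, $y$, $x-y$, $h_2(x,y)$ is zero. If $u,v$ are linked, then $J$ has type A. So we assume they are not.

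\medskip\noindent{\bf Claim.} Assume $W$ is an end, or a set of at least two vertices of an end. If $S_W=\{x,y\}$, then $x,y$ are linked.

\smallskip
If $|W|=1$, then \eqref{eq-h} and \eqref{eq-end} give $h_2(x,y)=x^3=y^3=0$. Otherwise, by Lemma \ref{lem-ends}(b), $|S_b|\le1$ for some $b\in W$. If some $S_b$ is a singleton, say $\{x\}$, then $x^3=0$, and comparing with a set $S_a$ that contains $y$ gives $y=x$ or $y=0$. If none is a singleton, then both $\emptyset$ and $\{x,y\}$ occur. So $E(\{x,y\})=1$, and \eqref{eq-h} applies again. This proves the claim.

\case{1} No end $U$ has $S_U=S$.

By Lemma \ref{lem-ends}(d) and the claim, $u,w$ are linked and $v,w$ are linked. So $u^3=v^3=0$. As $u,v$ are not linked, $u\ne0$, $v\ne0$ and $u\ne w$. If $w=0$ or $w=v$, then $J$ has type B. Otherwise $h_2(u,w)=0$ and $h_2(v,w)=w(v+w)=0$, so $J$ has type C.

\case{2} An end $U=\{a\}$ has $S_a=S$.

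If $Q=\{a\}$, then $E(S)=1$ and \eqref{eq-one} applies. Otherwise \eqref{eq-h} gives
\[
h_3(u,v)=u^2(u+v)=0,\qquad h_2(u,v,w)=u(u+v+w)+w(v+w)=0.
\]
If $u^3=0$ or $v=0$, then $J$ has type A, so assume neither holds. Another end gives a linked pair, which must be $v,w$. If $w=0$ or $w=v$, then $J$ has type B. Otherwise $w(v+w)=0$, and $J$ has type C.

\case{3} An end $U$ with $|U|\ge2$ contains a vertex $a$ with $S_a=S$.

By Lemma \ref{lem-ends}(d) and the claim, $S_{Q-a}$ is a linked pair. Take $b\in U-a$ and put $Y=S-S_b$. Then $E(Y)=1$, and by \eqref{eq-one} we may assume $u\in S_b$. So $S_{Q-a}=\{u,w\}$, $u^3=0$, and $Y$ is $\{v\}$ or $\{v,w\}$. In the first case $v=0$. In the second case $w=-v$, and since $u,w$ are linked, one of $u$, $v$, $u+v$, $u^2-uv$ is zero. In all cases $J$ has type A.

\case{4} An end $U$ has $S_U=S$, and $|S_a|\le2$ for all $a\in U$.

Let $\mathcal S=\{S_a:a\in U\}$. Assume first that $\{u,v\}\notin\mathcal S$. Then $\mathcal S$ contains a set $Y\in\{\{u\},\{u,w\}\}$ and a set $Y'\in\{\{v\},\{v,w\}\}$, and $E(Y)=E(Y')$. If $|Y|=|Y'|$, then $u=v$. If $|Y|>|Y'|$, then $u+w=v$ and $uw=0$, so $u^2=uv$. If $|Y|<|Y'|$, then $u^3=0$, $u=v+w$ and $vw=0$, so $uv=0$. In each case $J$ has type A.

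Now assume $\{u,v\}\in\mathcal S$, so that $h_3(u,v)=u^2(u+v)=0$. If $\mathcal S$ has a member of size at most $1$, then $uv=0$ and $J$ has type A. If $\{u,w\}\in\mathcal S$, then $w=v$ and $J$ has type B. Otherwise $\mathcal S=\{\{u,v\},\{v,w\}\}$, and $u=w$. By Lemma \ref{lem-ends}(b), $|U|=2$, so $U\ne Q$. By Lemma \ref{lem-ends}(a),(d) and the claim, another end gives a linked pair. This pair contains $u$ or $w$. Hence $u^3=0$, and $J$ has type A.
\end{proof}

The next lemma contains the saving. Treated separately, the edge $vu_i$ would cost $u_i$ two colours, and the face $\theta_i$ three more. Together they cost only four.

\begin{lem}\label{lem-chain}
For $1\le i\le m$, let $J_i$ be an ideal of type A, B or C for $(u_i,v,u_{i+1})$ in a polynomial ring over $\QQ$. Then the ideal $(v-u_{m+1})\prod_{i=1}^m(u_i-v)J_i$ contains a polynomial in which the coefficient of $v^1$ is $\prod_{i=1}^mu_i^4$.
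\end{lem}
\begin{proof}
We compute modulo $v^2$, and write $[f]$ for the coefficient of $v^1$ in $f$. An ideal $J$ having a type for $(u,v,w)$ has the following properties.
\begin{enumerate}
\item[(i)] For each type, $(u-v)J$ contains $u^4-\varepsilon vu^3$ for some $\varepsilon\in\{0,1\}$.
\item[(ii)] For types B and C, $w(v+w)\in J$ and $u^2w\in J+(v)$.
\item[(iii)] For type C, $J$ contains $uv(u+w)$ and $u(u+v)(u+v+w)$.
\end{enumerate}
These are immediate for types A and B. For type C, put $q=w(v+w)$. Then (i) follows from
\[
u^3=(u-w)(u^2+uw+w^2)+(w-v)q,\qquad u^2(u+v)=(u-w)u(u+v+w)+uq.
\]
The ideal $J+(v)$ contains $w^2$ and $u(u+w)$. This gives (ii) and $uv(u+w)\in J$. The rest of (iii) follows on multiplying $u^2+uw+w^2-q=u(u+v+w)-v(u+w)$ by $u+v$.

Fix a type for each $J_i$, and cut the sequence $1,\ldots,m$ into segments after each index of type A. It suffices to show that for a segment ending in type A, the product of the ideals $(u_i-v)J_i$ contains the product of the $u_i^4$, and that the lemma holds for a final segment ending in type B or C. Relabel a segment as $1,\ldots,n$, and put
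\[
u=u_n,\quad w=u_{n+1},\quad J=J_n,\quad \mathfrak a=\prod_{i<n}(u_i-v)J_i,\quad M=\prod_{i<n}u_i^4 .
\]
By (i), $\mathfrak a$ contains $f_1=M-vN$, where $N=\sum_{j<n}\varepsilon_jM/u_j$. By (i) and (ii),
\[
uM/u_j=\prod_{i<j}u_i^4\prod_{j\le i<n}u_i^3u_{i+1}\in\mathfrak a+(v)\qquad(j<n).
\]
So $\mathfrak a$ also contains a polynomial $f_2$ with $f_2\equiv uN\pmod v$.

Assume $J$ has type A. Then $(u-v)J$ contains $vu^3$ and $u^4$. Hence $(u-v)J\mathfrak a$ contains $u^4f_1+vu^3f_2=u^4M$, as required.

Assume $J$ has type B, with $w-\delta v\in J$ and $\delta\in\{0,1\}$. The ideal $\mathfrak b=(v-w)(u-v)J\mathfrak a$ contains $f=(v-w)(u^4-\varepsilon_nvu^3)f_1$, and
\[
[f]=u^4M+\sum_{j\le n}\varepsilon_j\,wu^4M/u_j.
\]
Now group the factors of $\mathfrak b$ differently. The factor $u_1-v$ divides $u_1^2$, and by (ii), $(u_{i+1}-v)J_i$ contains $u_{i+1}^3$ for $i<n$. So $\mathfrak b$ contains $f'=(v-w)(w-\delta v)u_1^2u_2^3\cdots u_n^3$, and $[f']=(1+\delta)wu_1^2u_2^3\cdots u_n^3$. This divides each term of the sum above. Subtracting a multiple of $f'$ from $f$ gives the required polynomial.

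Assume $J$ has type C. By (iii), $(v-w)(u-v)J$ contains
\[
\mu_1=vu^4-u^3w(u+w)\quad\text{and}\quad\mu_2=-vu^2w(u+w).
\]
Then $[\mu_1f_1+\mu_2f_2]=u^4M+u^3w(u+w)N-u^3w(u+w)N=u^4M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rooted} for $k=10$]
We return to the notation preceding \eqref{eq-fan}. Let $\mathfrak n$ be the ideal generated by $v_1$, $v_2$ and the powers $x^{\beta_K(x)}$ of the other vertices of $K^*$. Setting $v_1=v_2=0$ shows that the conclusion of the theorem is equivalent to $P_{K^*-e}\notin\mathfrak n$. So $P_{K^*-e}\in\mathfrak n$. On the other hand, $P'=P_{K'^*-e}$ satisfies $P'\prod_{x\in T}x^4\notin\mathfrak n$ by \eqref{eq-fan}. We have
\[
P_{K^*-e}=\pm P'\,(v-v_1)(v-u_{m+1})\prod_{i=1}^m(u_i-v)\prod_{i=0}^m\widehat P_{Q_i},
\]
where $\widehat P_{Q_i}=1$ and $I_{Q_i}=(1)$ if $\theta_i$ has no filling. As $\mathfrak n$ is generated by powers of variables, extracting coefficients gives
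\[
P'\,(v-v_1)I_{Q_0}\,(v-u_{m+1})\prod_{i=1}^m(u_i-v)I_{Q_i}\subseteq\mathfrak n .
\]
Put $\pi_i=\prod_{z\in Z_i}z^4$. Apply Lemma \ref{lem-types} to $Q_0$ with the triple $(v,v_1,u_1)$. As seen in the last proof, an ideal of any type for this triple contains $v^3$ or $v^2(v+v_1)$. So $\pi_0v^3\in I_{Q_0}+(v_1)$. For $i\ge1$, Lemma \ref{lem-types} gives an ideal $J_i$ of type A, B or C for $(u_i,v,u_{i+1})$ with $\pi_iJ_i\subseteq I_{Q_i}+(v^2)$. Since $v_1,v^6\in\mathfrak n$, it follows that
\[
P'\,\pi_0\cdots\pi_m\,v^4\,(v-u_{m+1})\prod_{i=1}^m(u_i-v)J_i\subseteq\mathfrak n .
\]
Take the polynomial given by Lemma \ref{lem-chain} and extract the coefficient of $v^5$. We obtain $P'\prod_{x\in T}x^4\in\mathfrak n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-AT}]
By Lemma \ref{lem-reduce}, $\ch^{\td}(\PP)\le\chi_P^{\td}(\PP)\le\AT^{\td}(\PP)\le10$. The bound $\ch^{\td}(\PP)\ge10$ is due to \cite{XZZZ}. For completeness we give an example, which uses pairs of joined copies of $K_4$ as in \cite{JXXZ}.

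Let $xzz'$ be a triangular face, let $A,B$ be 3-subsets of $\{1,\ldots,7\}$, and let $\alpha>7$ be a colour. Insert a triangle $abc$ completely joined to $z$, a triangle $a'b'c'$ completely joined to $z'$, and the edges $xa$, $xa'$, $cc'$. Give $a,b,c$ the lists $A\cup\{\alpha\}$, $A$, $A\cup\{0\}$, and give $a',b',c'$ the corresponding lists with $B$ in place of $A$. If $x$ has colour $\alpha$, then the colours of $(z,z')$ cannot lie in $A\times B$, as this would force colour $0$ on both $c$ and $c'$.

Join two vertices $x,y$ to all vertices of a cycle of length $6\cdot81$, and give them disjoint lists of nine colours greater than $7$. For each of the $81$ colourings $(\alpha,\alpha')$ of $(x,y)$, reserve a subpath $z_1\ldots z_6$ of the cycle, with lists $\{\alpha,\alpha',1,\ldots,7\}$. Use the faces $xz_iz_{i+1}$ and $yz_iz_{i+1}$ to exclude the following products when $(x,y)$ has colours $(\alpha,\alpha')$.
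\[
\begin{array}{c|c|c}
i&\text{excluded for }(z_i,z_{i+1})&\text{colours left for }z_{i+1}\\\hline
1&123\times567,\quad 456\times567&123456\\
2&123\times567,\quad 456\times567&1234\\
3&123\times456,\quad 234\times156&237\\
4&237\times123,\quad 237\times456&7\\
5&567\times123,\quad 567\times456&\text{none}
\end{array}
\]
Each inserted vertex has three internally disjoint paths to the three corners of its face, so the graph is in $\PP$. Its lists have size at least $\phi_9$, and it has no colouring from them.
\end{proof}

\section{Degree-truncated arc-weighted strict degeneracy}

In this section $k=13$, or $k=12$ for DP-colouring. We keep the notation preceding \eqref{eq-fan}, and build $F=K^*-\{v_1,v_2\}$ from $K'^*-\{v_1,v_2\}$ by adding first $v$ and then the fillings $Q_i$.

\begin{lem}\label{lem-cost}
Assume $v$ and some of the fillings other than $Q_i$ have been added, and the current graph is $\ell$-good. Then $Q_i$ can be added at cost $6\cdot1_{Z_i}$, or the following holds.
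\begin{enumerate}
\item[(a)] If $i=0$, then $Q_i$ can be added at cost $3\cdot 1_v$ or at cost $1_{\{v,u_1\}}$. For DP-colouring, the first alternative holds.
\item[(b)] If $i\ge1$, then $Q_i$ can be added at cost $4\cdot1_{u_i}$, or else at each of the costs $5\cdot1_{u_i}$ and $2\cdot1_{\{v,u_i\}}$. For DP-colouring, the first alternative holds if $\ell(v)\le2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q=Q_i$, $S=\{v,u_i,u_{i+1}\}$ and $Z=Z_i$. By Lemma \ref{lem-add}(a), assume $Q$ is a GDP-tree. Using Lemma \ref{lem-add}(b), delete from each leaf block $K_4$ the vertex given by Lemma \ref{lem-ends}(c). Degrees $d_F$ are taken after this deletion. Each end is now a single vertex or lies on a leaf block that is a cycle. If a vertex $a$ of an end has $Z_a\ne\emptyset$, then Lemma \ref{lem-add}(c) with $Y=Z_a$ gives cost at most $6\cdot1_Z$. So assume no end has a neighbour in $Z$. Parts (a), (b) and (d) of Lemma \ref{lem-ends} remain valid, since the deleted vertices had no neighbours in $S\cup Z$.

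We first show:
\begin{itemize}
\item[$(*)$] If $U$ is an end with $|U|\ge2$ and $a\in U$ has $S_a=S$, then $a$ has a neighbour $b\in U$ with $|S_b|\le1$.
\end{itemize}
By Lemma \ref{lem-ends}(d), $S_{Q-a}$ is a 2-set. If $U=Q$, then by Lemma \ref{lem-ends}(b) at most one of the two neighbours $b$ of $a$ in $U$ has $S_b=S_{Q-a}$. If $U\ne Q$, then another end $W$ has $S_W=S_{Q-a}$, so no $b\in U$ has $S_b=S_{Q-a}$. This proves $(*)$.

(a) Some vertex $a$ of an end $U$ is adjacent to $v$. If $d_F(a)\le3$, use Lemma \ref{lem-add}(c). Otherwise, as $v_1\notin V(F)$, we have $|U|\ge2$, $\{v,u_1\}\subseteq S_a$ and $d_F(a)=4$. Choose such an $a\in U$ with $|S_a|$ maximum. Then $a$ has a neighbour $b\in U$ adjacent to at most one of $v,u_1$. This follows from $(*)$ if $S_a=S$, and from Lemma \ref{lem-ends}(b) otherwise. Lemma \ref{lem-add}(d) gives the cost $1_{\{v,u_1\}}$.

(b) If a vertex $a$ of an end is adjacent to $u_i$ and has $d_F(a)\le4$, use Lemma \ref{lem-add}(c). Otherwise, by Lemma \ref{lem-ends}(a),(d), exactly one vertex $a$ in the ends is adjacent to $u_i$. It has $d_F(a)=5$ and $S_a=S$, and its end has at least two vertices. Take $b$ as in $(*)$. Parts (c) and (d) of Lemma \ref{lem-add} give the two costs.

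It remains to improve the second alternatives for DP-colouring. Fix matchings and lists whose sizes are the degrees on $Q$, and $\ell$ plus the claimed cost elsewhere. Consider the colourings $\varphi$ of the current graph that do not extend to $Q$. It suffices to show that $\varphi(v)$ takes at most three values in (a), and that $\varphi(u_i)$ takes at most four values in (b), since these colours can be deleted from the list.

For $c\in Q$, let $L_\varphi(c)$ be the set of colours of $c$ not matched to a colour used by $\varphi$. We use two standard consequences of greedy colouring (cf.\ \cite{BKP}). First, $|L_\varphi(c)|=d_Q(c)$, so the neighbours of $c$ outside $Q$ all remove colours from $L(c)$, and these colours are distinct. Thus $L_\varphi(c)$ and the colours of all but one of these neighbours determine the colour of the last. Second, if $c$ is not a cut vertex of $Q$ and $c'\in N(c)\cap Q$, then each colour of $L_\varphi(c)$ is matched into $L_\varphi(c')$. Otherwise we could use that colour on $c$ and finish greedily at $c'$. So $L_\varphi$ at one vertex of an end determines $L_\varphi$ on the whole end. We deduce:
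\begin{itemize}
\item[$(**)$] If a subset $W$ of an end has exactly two neighbours $x,y$ in $F-Q$, and some $c\in W$ is not adjacent to both, then $(\varphi(x),\varphi(y))$ takes at most three values.
\end{itemize}
Indeed, if $c$ is adjacent to one of them, say $x$, then $|L(c)|\le3$, so $\varphi(x)$ takes at most three values. It determines $L_\varphi$ on $W$, and hence $\varphi(y)$. If $c$ is adjacent to neither, then $L_\varphi$ is fixed on $W$, which leaves at most two pairs.

In (a), apply $(**)$ to $W=\{a,b\}$. In (b), the set $W$ of Lemma \ref{lem-ends}(d) satisfies $S_W=S_{Q-a}=\{v,u_{i+1}\}$. If $|W|\ge2$, then $(**)$ applies by Lemma \ref{lem-ends}(b). If $|W|=1$, its vertex has three colours, so each of the at most two values of $\varphi(v)$ leaves at most two values of $\varphi(u_{i+1})$. Hence $(\varphi(v),\varphi(u_{i+1}))$ takes at most four values. This pair determines $L_\varphi(b)$, then $L_\varphi(a)$, and finally $\varphi(u_i)$.
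\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rooted} for $k=12,13$, and of Theorem \ref{thm-sd}]
Start from $K'^*-\{v_1,v_2\}$. If $u_{m+1}\ne v_2$, add $v$ with value $2$, together with the edge $vu_{m+1}$, by Lemma \ref{lem-basic}(a). If $u_{m+1}=v_2$, add $v$ with value $1$. Add the edges $vu_1,\ldots,vu_m$ by Lemma \ref{lem-basic}(b), raising the value at each $u_i$ by at most $2$. By \eqref{eq-fan}, we may still spend $3$ at $v$, $k-8$ at each of $u_1,\ldots,u_m$, and $k-6\ge6$ at each vertex of each $Z_i$. So we add first, and then disregard, the fillings that can be added at cost $6\cdot1_{Z_i}$.

For DP-colouring, add each $Q_i$ with $i\ge1$ at cost $4\cdot1_{u_i}$, and then $Q_0$ at cost $3\cdot1_v$.

For arc-weighted degeneracy, add each $Q_i$ with $i\ge2$ at cost $5\cdot1_{u_i}$. If $Q_0$ is absent or can be added at cost $3\cdot1_v$, then add $Q_1$ at cost $5\cdot1_{u_1}$. Otherwise add $Q_0$ at cost $1_{\{v,u_1\}}$, and $Q_1$ at cost $4\cdot1_{u_1}$ or $2\cdot1_{\{v,u_1\}}$. In each case $v$ spends at most $3$ and $u_1$ at most $5$.

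So $K$ is not a counterexample. Theorem \ref{thm-sd} now follows from Lemma \ref{lem-reduce}.
\end{proof}

\section{Some remarks and questions}

Theorem \ref{thm-AT} determines three of the six parameters. We have not determined the other three, for which the bounds are now
\[
10\le\chi_{\rm DP}^{\td}(\PP)\le12,\qquad 10\le\chi_{\rm DPP}^{\td}(\PP)\le\sd_w^{\td}(\PP)\le13 .
\]
The reductions in Section 3 are valid for every $k\ge9$, so the whole loss occurs in the step that restores the vertex $v$. Lemma \ref{lem-chain} handles this step by taking linear combinations of different ways of protecting the faces around $v$. We know of no counterpart of this for DP-colourings or for orientations.

\begin{question}
Is $\chi_{\rm DP}^{\td}(\PP)=10$? Is $\sd_w^{\td}(\PP)=10$?
\end{question}

Our proof of the upper bound in Theorem \ref{thm-AT} relies on the Alon--Tarsi theorem, and it does not give an efficient colouring procedure.

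\begin{question}
Given $G\in\PP$ and lists of size $\min\{10,d_G(v)\}$, can a colouring from these lists be found in polynomial time?
\end{question}

\begin{thebibliography}{99}

\bibitem{AT} N. Alon and M. Tarsi. Colorings and orientations of graphs. \emph{Combinatorica}, 12:125--134, 1992.

\bibitem{BKP} A. Bernshteyn, A. Kostochka and S. Pron. On DP-coloring of graphs and multigraphs. \emph{Siberian Math. J.}, 58:28--36, 2017.

\bibitem{Borodin} O. V. Borodin. Criterion of chromaticity of a degree prescription (in Russian). In \emph{Abstracts of IV All-Union Conference on Theoretical Cybernetics}, Novosibirsk, 127--128, 1977.

\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor. Choosability in graphs. \emph{Congr. Numer.}, 26:125--157, 1980.

\bibitem{GZ} J. Grytczuk and X. Zhu. The Alon--Tarsi number of a planar graph minus a matching. \emph{J. Combin. Theory Ser. B}, 145:511--520, 2020.

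\bibitem{HKS} J. Hladk\'y, D. Kr\'al' and U. Schauz. Brooks' theorem via the Alon--Tarsi theorem. \emph{Discrete Math.}, 310:3426--3428, 2010.

\bibitem{Hutchinson} J. P. Hutchinson. On list-coloring outerplanar graphs. \emph{J. Graph Theory}, 59:59--74, 2008.

\bibitem{JXXZ} Y. Jiang, H. Xu, X. Xu and X. Zhu. Degree-truncated choice number of planar graphs. arXiv:2406.06035.

\bibitem{Schauz} U. Schauz. Flexible color lists in Alon and Tarsi's theorem, and time scheduling with unreliable participants. \emph{Electron. J. Combin.}, 17:R13, 2010.

\bibitem{Thomassen} C. Thomassen. Every planar graph is 5-choosable. \emph{J. Combin. Theory Ser. B}, 62:180--181, 1994.

\bibitem{XZZZ} H. Xu, H. Zhou, J. Zhu and X. Zhu. Paper on the degree-truncated choice number of planar graphs. Its results and conjecture are quoted here from \cite[Section 4]{ZZZ}.

\bibitem{Zhou} H. Zhou. Degree-truncated DP-colouring of $\{K_4,K_{2,t}\}$-minor-free graphs. arXiv:2610.36586.

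\bibitem{ZZZ} H. Zhou, J. Zhu and X. Zhu. Arc-weighted acyclic orientation of graphs. arXiv:2308.15853.

\bibitem{ZZZ25} H. Zhou, J. Zhu and X. Zhu. Degree-truncated choosability of graphs. arXiv:2507.10453.

\bibitem{Zhu} X. Zhu. The Alon--Tarsi number of planar graphs. \emph{J. Combin. Theory Ser. B}, 134:354--358, 2019.

\end{thebibliography}
\end{document}
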